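# A short proof of the rigidity theorem for generalised bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rigidity theorem of Loday, in the form given by Livernet, Mesablishvili and Wisbauer, says that under three hypotheses the free algebra functor is an equivalence between vector spaces and conilpotent generalised bialgebras. We deduce it from two one-line identities and the invertibility of a triangular matrix. The proof needs neither a universal idempotent nor a comonadicity theorem. It works over every field and has no finiteness assumptions.

## 1. The theorem

Let $\mathbf k$ be a field. All $\mathbb S$-modules $\mathscr M$ satisfy $\mathscr M(0)=0$ and $\mathscr M(1)=\mathbf k$. The Schur functor of $\mathscr M$ is
$$FV=\bigoplus_{n\ge1}F_nV,\qquad F_nV=\mathscr M(n)\otimes_{S_n}V^{\otimes n}.$$
We call $n$ the *degree*. We regard $V=F_1V$ as a subspace of $FV$, and write $\pi:FV\to V$ for the projection onto degree one. A *retraction* onto a subspace is any linear map onto it that restricts to the identity on it.

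Fix an operad $\mathscr A$ with monad $(T,m,e)$ and a cooperad $\mathscr C$ with comonad $(G,\delta,\pi)$. Here $e$ is the inclusion of degree one. An *algebra* is a $T$-module $(H,h)$. A (conilpotent) *coalgebra* is a $G$-comodule, that is, a space $H$ with a map $\theta:H\to GH$ such that
$$\pi\circ\theta=\mathrm{id},\qquad G\theta\circ\theta=\delta_H\circ\theta .$$
Its primitive part is $\operatorname{Prim}H=\{x\in H:\theta(x)=x\}$. Coalgebra maps preserve primitives. Since $\pi\theta=\mathrm{id}$, the map $\theta$ is injective, and
$$x\in\operatorname{Prim}H\iff \theta(x)\in H\subset GH. \tag{1}$$

The hypotheses are those of [LMW, §6.4].

**(H0)** There is a mixed distributive law $\lambda:TG\to GT$.

We use only two of its axioms, $\lambda\circ eG=Ge$ and $\lambda\circ mG=Gm\circ\lambda T\circ T\lambda$. They make $GH$ an algebra, with structure map $Gh\circ\lambda_H$, whenever $(H,h)$ is an algebra. By naturality of $\lambda$, the functor $G$ takes algebra maps to algebra maps. A *bialgebra* $(H,h,\theta)$ is an algebra and a coalgebra for which $\theta:H\to GH$ is an algebra map.

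**(H1)** There is a morphism of $\mathbb S$-modules $\alpha:\mathscr A\to\mathscr C\circ\mathscr A$ such that $KV=(TV,m_V,\alpha_V)$ is a bialgebra for every $V$.

**(H2iso)** The induced morphism $\varphi:\mathscr A\to\mathscr C$ is an isomorphism. On Schur functors it is the degree-preserving map $\varphi_V=G\pi\circ\alpha_V:TV\to GV$.

**Rigidity Theorem.** *Assume (H0), (H1) and (H2iso). Then $K$ is an equivalence from vector spaces to bialgebras, with quasi-inverse $\operatorname{Prim}$.*

*Explicitly, let $(H,h,\theta)$ be a bialgebra, let $i:P=\operatorname{Prim}H\to H$ be the inclusion, and let $p:H\to P$ be any retraction. Then*
$$f=h\circ Ti:\ TP\to H$$
*is an isomorphism of bialgebras, and*
$$\psi=Gp\circ\theta:\ H\to GP$$
*is an isomorphism of coalgebras. Thus $H$ is free and cofree on its primitives.*

## 2. Previous proofs and what is new

I know of three proofs for general operads.

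- **Loday** [L, Theorem 2.3.7] proved that $H$ is free and cofree, working in characteristic zero. He constructs a universal idempotent of $H$, generalising the Eulerian idempotent. He proves that its image is $\operatorname{Prim}H$ and builds the isomorphism from it.

- **Livernet, Mesablishvili and Wisbauer** [LMW, Theorem 6.7] obtain the equivalence of categories as their main result. They assume that each $\mathscr A(n)$ and $\mathscr C(n)$ is finite dimensional, and that either $\operatorname{char}\mathbf k=0$ or the symmetric groups act freely. They show by triangularity that a certain comonad morphism is invertible. They then quote a criterion for a comparison functor to be an equivalence, and a comonadicity theorem for monads with split unit. Dubuc's adjoint triangle theorem identifies the inverse functor.

- **Burgunder and Delcroix-Oger** [BD] prove freeness and cofreeness with (H0) weakened to a "confluence law", in characteristic zero and with finite-dimensional arities. They compare the filtrations given by products and coproducts, and use the projection onto the primitives parallel to the decomposables.

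The contribution of this note is the proof in §3. It gives the whole of [LMW, Theorem 6.7] without the assumptions on dimension, characteristic or group actions. It needs no special projection onto the primitives, since any retraction works. It keeps the triangularity computation of [LMW, Lemma 6.5], reproved below for arbitrary retractions, and replaces the categorical theorems by the identities (2) and (3).

Two classical ideas also enter. First, an endomorphism of a cofree conilpotent coalgebra is invertible when its linear part is (compare [LV, §10.4]). Second, a connected coalgebra embeds in the cofree coalgebra on its primitives; for coassociative coalgebras see [MM, §3] and [P, Lemma 5.2]. The second fact is usually proved by induction along the coradical filtration. Identity (3) instead reduces it, for every cooperad, to the same triangularity computation. To my knowledge this way of proving the rigidity theorem is new.

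## 3. The proof

**Lemma.** *For all retractions $a:TV\to V$ and $b:GV\to V$, the maps*
$$Ga\circ\alpha_V:TV\to GV\qquad\text{and}\qquad Gb\circ\delta_V:GV\to GV$$
*are bijective.*

*Proof.* Let $(F,\beta,r)$ stand for either $(T,\alpha_V,a)$ or $(G,\delta_V,b)$, and let $u\in F_nV$. Since $\beta$ comes from a morphism of $\mathbb S$-modules, $\beta(u)$ is a sum of terms
$$c\otimes u_1\otimes\dots\otimes u_k,\qquad c\in\mathscr C(k),\quad u_j\in F_{n_j}V,\quad n_1+\dots+n_k=n .$$
In each term either $k<n$, or all the $u_j$ lie in $V$, where $r$ and $\pi$ agree. Hence
$$(Gr\circ\beta)(u)=(G\pi\circ\beta)(u)+\text{terms of degree}<n .$$
The map $G\pi\circ\beta$ is $\varphi_V$ in the first case and the identity in the second. So $Gr\circ\beta$ is block triangular with invertible diagonal blocks. It is therefore bijective in degrees $\le N$ for every $N$, and hence bijective. ∎

**Proposition.** *Let $(H,\theta)$ be a coalgebra, $i:P\to H$ the inclusion of its primitives, and $p:H\to P$ a retraction. Let $f:TP\to H$ be a linear map with $f|_P=i$ and $\theta\circ f=Gf\circ\alpha_P$. Then $f$ and $\psi=Gp\circ\theta$ are bijective.*

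*Proof.* We have $H=P\oplus\ker p$. By (1), the subspaces $H$ and $\theta(\ker p)$ of $GH$ meet only in $0$. So there is a retraction $r:GH\to H$ vanishing on $\theta(\ker p)$. Then $r\theta=ip$, because both sides fix $P$ and kill $\ker p$.

The hypothesis on $f$ and coassociativity give, respectively,
$$\psi\circ f=Gp\circ Gf\circ\alpha_P=G(pf)\circ\alpha_P, \tag{2}$$
$$Gi\circ\psi=Gr\circ G\theta\circ\theta=(Gr\circ\delta_H)\circ\theta. \tag{3}$$

Both $pf:TP\to P$ and $r$ are retractions. By the Lemma, the map (2) is bijective, so $\psi$ is surjective. By the Lemma and the injectivity of $\theta$, the map (3) is injective, so $\psi$ is injective. Thus $\psi$ is bijective, and by (2) so is $f$. ∎

**Proof of the Rigidity Theorem.**

*Step 1: $\operatorname{Prim}KV=V$.* Since $\alpha$ preserves arity, $\alpha_V(V)\subset V$. So the elements of $V$ are primitive by (1). Conversely, if $\alpha_V(u)=u$, applying $G\pi$ gives $\varphi_V(u)=\pi(u)\in V$. As $\varphi_V$ is injective and preserves degree, $u\in V$. For any linear map $a$, the map $Ka=Ta$ restricts to $a$ in degree one. So $\operatorname{Prim}\circ K$ is the identity functor.

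*Step 2: $K\operatorname{Prim}H\cong H$.* The map $f=h\circ Ti$ is the algebra map extending $i$, and it is natural in $H$. The maps $\theta\circ f$ and $Gf\circ\alpha_P$ are algebra maps $TP\to GH$, and both send each $x\in P$ to $x$. They are equal because $TP$ is free on $P$. So $f$ is a bialgebra map, and it is bijective by the Proposition. Together with Step 1, this proves the equivalence.

*Step 3: cofreeness.* The Proposition also shows that $\psi$ is bijective. It is a coalgebra map to the cofree coalgebra $(GP,\delta_P)$, since
$$\delta_P\circ Gp\circ\theta=GGp\circ\delta_H\circ\theta=GGp\circ G\theta\circ\theta=G\psi\circ\theta .\qquad ∎$$

## 4. Remarks

The proof above does not depend on these remarks.

**1. The comparison functor.** In [LMW] the coaction on $KV$ is also written $\lambda_V\circ Tg$, where $g:V\to GV$ is the inclusion. This is the same coaction. Indeed, $\alpha_V$ is the algebra map extending $Ge_V\circ g$, so
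$$\alpha_V=Gm_V\circ\lambda_{TV}\circ TGe_V\circ Tg=G(m_V\circ Te_V)\circ\lambda_V\circ Tg=\lambda_V\circ Tg .$$
As in [LMW], the functor $G$ is formed with coinvariants. In positive characteristic this convention is part of the meaning of "coalgebra".

**2. Confluence laws.** The Lemma and the Proposition use only that $\alpha$ is a morphism of $\mathbb S$-modules with $\varphi$ invertible. They do not involve $\lambda$. In [BD], a bialgebra for a confluence law $\alpha$ is defined by the condition
$$\theta\circ h\circ Ti=Gh\circ\alpha_H\circ Ti .$$
By naturality of $\alpha$, this says that $f=h\circ Ti$ satisfies $\theta\circ f=Gf\circ\alpha_P$. So the Proposition also shows that these conilpotent bialgebras are free and cofree when $\varphi$ is invertible.

**3. Surjective $\varphi$.** Assume (H0) and (H1), and suppose only that $\varphi$ is surjective. The first map of the Lemma is then triangular with surjective diagonal blocks, hence surjective. The second map is still bijective. Identities (2) and (3) now show that $\psi$ is bijective and $f$ is surjective. So every bialgebra is cofree and is generated by its primitives. This gives the cofreeness part of Loday's structure theorem [L] without using a splitting of $\varphi$.
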